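\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tp}{\mathrm{t}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sR}{\mathrm{R}}
\newcommand{\sT}{\mathrm{T}}

\title{\bf Exact asymptotics of the subsystem complexity\\ after joining two harmonic chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the leading asymptotics of the Fisher--Rao complexity after the local quench that joins two critical or nearly critical harmonic chains. Numerical data had suggested a logarithmic growth, with a coefficient that changes from one regime to another. We prove on the lattice that it is the square of the complexity that grows logarithmically. For the entire chain $\CC^2\sim 7\zeta(3)\pi^{-2}\log t$, and the revivals of a chain of $N$ sites are cut off by the length $t^{1/3}$. For a macroscopic subsystem $\CC_A^2/\log N$ tends to an explicit step function of $t/N$, fixed by the number of wave fronts inside the subsystem. These laws follow from the limiting spectral distribution of the relative covariance matrix, which we obtain in closed form.
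\end{abstract}

\tableofcontents

\section{Introduction}

Circuit complexity measures the cost of turning a reference state into a target state. In the geometric approach \cite{Nielsen} this cost is a geodesic length, which for pure bosonic Gaussian states is an explicit function of the two covariance matrices \cite{JM,Chapman}. The Fisher--Rao distance extends this function to mixed Gaussian states \cite{DTmixed}. Applied to two reduced density matrices of a region $A$, it defines the subsystem complexity $\CC_A$.

Quantum quenches offer a natural setting in which to compare complexity with entanglement. The Fisher--Rao subsystem complexity after global quenches has been studied in \cite{DTglobal} and, for disjoint blocks, in \cite{CDL}. Other notions of subsystem complexity have been followed in time in holography and in random circuits, see e.g.\ \cite{Ageev,Fan}. For the local quench that joins two critical systems, conformal field theory (CFT) predicts logarithmic laws for the entanglement entropy and for the Loschmidt echo \cite{EP,CC,DS,SD}. It does not directly give the complexity, which depends on the whole spectrum of the relative covariance matrix.

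The complexity after this quench was investigated by Di Giulio and Tonni \cite{DT}, in the harmonic chain protocol of \cite{EZ}. For a massless chain of $N$ sites joined at its midpoint, they fitted their numerical data with
\be\label{fits}
\CC\approx\frac14\log t+\text{const}\,,\qquad\quad
\CC\approx\frac15\log\Big|\frac{N+1}{\pi}\sin\frac{\pi t}{N+1}\Big|+\text{const}
\ee
at early times and in the middle of a cycle respectively. For a block of $L<N/2$ sites next to a boundary they proposed
\be\label{fitA}
\CC_A\approx\frac1{10}\log\Big\{\Big(\frac{N+1}{\pi}\Big)^2\Big[\sin^2\frac{\pi t}{N+1}-\sin^2\pi d\Big]\Big\}+\text{const}\,,
\ee
where $dN$ is the distance of the block from the joining point. For a block ending at the joining point they found the further coefficients $1/7$ and $1/10$ in front of $\log N$. They asked for an explanation of these scalings and for analytic results in the thermodynamic limit. To our knowledge both questions have remained open.

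In this paper we solve the problem at leading order. The asymptotic laws are not of the form (\ref{fits}) or (\ref{fitA}). They involve the single constant
\be\label{adef}
a\equiv\frac{7\,\zeta(3)}{2\pi^2}=0.4262\ldots
\ee
For the entire chain $\CC^2\sim 2a\log t$. For a macroscopic subsystem, at generic times of order $N$,
\be\label{intro-main}
\CC_A^2=a\,\big[\,c_{\nu_\sR}+c_{\nu_\sT}+o(1)\big]\log N\,,\qquad c_0=0\,,\quad c_1=\frac38\,,\quad c_2=1\,.
\ee
Here $\nu_\sR$ and $\nu_\sT$ count how many of the two fronts emitted by the joining point lie in $A$ at the reference and at the target time. We also treat a small mass, and the revivals up to times $t\ll N^3$.

No continuum limit or CFT input is assumed. Two ideas are borrowed. The picture of fronts moving at unit speed comes from the theory of entanglement after a quench \cite{CC,SD}. The reduction to a truncated convolution operator in the logarithm of the energy is familiar from Hankel operators \cite{Widom} and from the orthogonality catastrophe of fermions \cite{GKMO}; our static analysis is closest to that of Frank and Pushnitski \cite{FP}. In our problem the test functions are singular at the edge of the spectrum, and both the time evolution and the restriction to $A$ have to be controlled.

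The paper is organised as follows. Sec.\,\ref{sec:setup} introduces the covariance matrices and the spectrum of the initial state. The entire chain is treated in Sec.\,\ref{sec:chain} and subsystems in Sec.\,\ref{sec:sub}, where we also compare with \cite{DT}. Sec.\,\ref{sec:concl} lists what remains open. Appendices \ref{app:static}--\ref{app:thermo} prove the estimates used in the main text.

\section{Covariance matrices and their relative spectrum}\label{sec:setup}

\subsection{The quench}

With unit masses and spring constants, and Dirichlet boundary conditions, the evolution Hamiltonian is
\be
\widehat H=\tfrac12\,\hat p^{\,\tp}\hat p+\tfrac12\,\hat q^{\,\tp}K\hat q\,,\qquad
K_{ij}=(2+\omega^2)\,\delta_{ij}-\delta_{|i-j|,1}\,,\qquad 1\le i,j\le N\,,
\ee
with $0\le\omega\le1$. Set $M=N+1$. The matrix $\Omega=K^{1/2}$ has eigenvectors $v_k$ and eigenvalues $\ve_k=\ve(\theta_k)$, where
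\be
v_k(j)=\sqrt{2/M}\,\sin (j\theta_k)\,,\qquad \theta_k=\frac{\pi k}{M}\,,\qquad \ve(\theta)=\sqrt{\omega^2+4\sin^2(\theta/2)}\,.
\ee
Before the quench there are two Dirichlet chains, with $N_{\rm l}=n=rN$ and $N_{\rm r}=N-n$ sites. They are described by
\be
K_0=K+V\,,\qquad V=e_n e_{n+1}^\tp+e_{n+1}e_n^\tp\,,\qquad \Omega_0=K_0^{1/2}\,,
\ee
where $e_j$ is the unit vector of the site $j$. The initial state is their ground state, with covariance matrix $\gamma(0)=\frac12(\Omega_0^{-1}\oplus\Omega_0)$. We write $\gamma(t)$ for its evolution and $\gamma_A(t)$ for the restriction to the sites in $A$. The ground state of $\widehat H$ has $\gamma_*=\frac12(\Omega^{-1}\oplus\Omega)$.

Let $e^{\lambda_j}$ be the eigenvalues of $\gamma_A(t_\sT)\,\gamma_A(t_\sR)^{-1}$. We study
\be
\Sigma_A[F]\equiv\sum_jF(\lambda_j)
\ee
for \emph{admissible} $F$, meaning that $F$ is locally Lipschitz, $F(0)=0$ and $|F'(\lambda)|\le C(1+|\lambda|)^p$ for some $p\ge0$. The subscript is dropped for the entire chain. The complexity \cite{DTmixed,DT} and the change of the second R\'enyi entropy $S^{(2)}_A=\frac12\log\det(2\gamma_A)$ are
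\be
\CC_A^2=\Sigma_A[\lambda^2/8]\,,\qquad\quad \Delta S_A^{(2)}=\Sigma_A[\lambda/2]\,.
\ee

The large parameter of the problem is
\be
W\equiv\log\ell\,,\qquad\quad \ell\equiv\min(N,1/\omega)\,.
\ee
Limits are taken along arbitrary sequences of parameters with $\ell\to\infty$ and $r\in(0,1)$ fixed. The constants $c,C>0$, and those implied by $O(\cdot)$, do not depend on $N$ or $\omega$. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$.

It is convenient to measure covariances in units of $\gamma_*$. We represent the observable $\xi_q\cdot\hat q+\xi_p\cdot\hat p$ by the vector
\be\label{xi}
\xi=\Omega^{-1/2}\xi_q+\ii\,\Omega^{1/2}\xi_p
\ee
of $\mathbb{C}^N$, regarded as a real Hilbert space with scalar product ${\rm Re}\langle\cdot,\cdot\rangle$. The Heisenberg evolution is $\xi\mapsto U_t^*\xi$ with $U_t=e^{-\ii\Omega t}$. The variance of the observable at time $t$ is $\frac12{\rm Re}\langle\xi,\Gamma(t)\xi\rangle$, where
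\be\label{Gamma}
\Gamma(t)=U_t\,\big[(1-T)\oplus(1-T)^{-1}\big]\,U_t^*\,,\qquad\quad T\equiv1-\Omega^{1/2}\,\Omega_0^{-1}\,\Omega^{1/2}\,.
\ee
The two blocks act on the real and imaginary parts of a vector. Traces of such real-linear operators run over both blocks, whereas $T$ is an $N\times N$ matrix.

The vectors (\ref{xi}) with $\xi_q,\xi_p$ supported in $A$ form a real subspace $\HH_A$, with orthogonal projector $P$. The $e^{\lambda_j}$ are the eigenvalues of $P\Gamma(t_\sT)P$ relative to $P\Gamma(t_\sR)P$ on $\HH_A$.

\subsection{Spectrum of the initial state}\label{sec:static}

The initial state differs from the ground state of $\widehat H$ at all energy scales $y$ between $1/\ell$ and $1$. To each scale we attach a wave packet centred at the joining point,
\be\label{psi}
\psi_u=y^{-1/2}f(\Omega/y)\,e_n\,,\qquad y=e^{-u}\,,\qquad f(x)=\frac{2}{\sqrt\pi}\,\frac{\sqrt x}{1+x^2}\,,
\ee
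and we define $B:L^2(0,W)\to\mathbb{C}^N$ by $Bg=\int_0^Wg(u)\,\psi_u\,du$. The decomposition into right and left movers
\be
e_n=e^++e^-\,,\qquad\quad e^\pm=\pm\frac{\ii}{\sqrt{2M}}\sum_k e^{\mp\ii n\theta_k}\,v_k
\ee
gives $\psi_u=\psi_u^++\psi_u^-$ and $B=B_++B_-$. Let $G_W$ be the operator on $L^2(0,W)$ with kernel $h(u-u')$, where
\be\label{h}
h(u)=\frac{2}{\pi^2}\,\frac{u}{\sinh u}\,,\qquad\quad \hat h(s)=\int_{-\infty}^\infty h(u)\,e^{\ii su}du=\frac{1}{\cosh^2(\pi s/2)}\,.
\ee

In Appendix \ref{app:static} we prove that
\begin{gather}
\|T-BB^*\|_1=O(1)\,,\qquad\quad -\tfrac12\le T\le1-c\,W^{-2}\,,\label{S1}\\
\|B^*B-G_W\|_1=O(1)\,,\qquad\quad \|B_\pm^*B_\pm-\tfrac12G_W\|_1=O(1)\,,\label{S2}
\end{gather}
and that, for Lipschitz $\varphi$ with $\varphi(0)=0$,
\be\label{S3}
\Tr\varphi(G_W)=\frac W\pi\int_0^\infty\varphi\big(\hat h(s)\big)\,ds+O({\rm Lip}\,\varphi)\,.
\ee
In particular $B$ and $B_\pm$ have operator norm $O(1)$ and Hilbert--Schmidt norm $O(\sqrt W)$. Lidskii's theorem \cite{Bhatia} gives $|\Tr\varphi(X)-\Tr\varphi(Y)|\le{\rm Lip}\,\varphi\,\|X-Y\|_1$ for symmetric trace class $X$ and $Y$. Hence (\ref{S3}) also holds with $B^*B$, $BB^*$ or $T$ in place of $G_W$.

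We have $1-\hat h=e^{-2\Lambda}$, with the squeezing profile
\be
\Lambda(s)\equiv\log\coth(\pi s/2)\,.
\ee
All our results will be expressed through the functionals
\be\label{I}
I_\nu[F]\equiv\frac1\pi\int_0^\infty\sum_\pm F\Big(\log\Big[1+\frac\nu2\big(e^{\pm2\Lambda(s)}-1\big)\Big]\Big)\,ds\,,\qquad\nu\in\{0,1,2\}\,.
\ee
The first of these results is that, for admissible $F$,
\be\label{static}
\Tr F\big(\log\Gamma(0)\big)=W\,I_2[F]+O\big(W^{2/3}(\log W)^{p+1}\big)\,.
\ee
To see this, take $0<\eta\le1/4$ and apply (\ref{S3}) to the ramp that rises from $0$ to $1$ on $[1-2\eta,1-\eta]$. It gives
\be\label{count}
\#\{\text{eigenvalues of $T$ above }1-\eta\}\le C\,(W\sqrt\eta+1/\eta)\,.
\ee
Next apply (\ref{S3}) to $\varphi(x)=\sum_\pm F(\pm\log\max(1-x,\eta))$, whose Lipschitz constant on $[-\frac12,1]$ is $O(\eta^{-1}|\log\eta|^p)$, and choose $\eta=W^{-2/3}$. By (\ref{S1}), each of the $O(W^{2/3})$ eigenvalues counted in (\ref{count}) contributes $O((\log W)^{p+1})$. Removing $\eta$ from the integral produces an error of the same total size, and (\ref{static}) follows.

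The substitution $x=\tanh(\pi s/2)$ gives $\int_0^\infty\Lambda^kds=\frac2\pi\int_0^1\frac{|\log x|^k}{1-x^2}dx$. Expanding the denominator,
\be
\frac1\pi\int_0^\infty\Lambda\,ds=\frac14\,,\qquad\quad\frac1\pi\int_0^\infty\Lambda^2\,ds=\frac{4}{\pi^2}\sum_{m\ge0}\frac1{(2m+1)^3}=a\,.
\ee
For $\nu=1$ the arguments of $F$ in (\ref{I}) are $\log\cosh\Lambda\pm\Lambda$, and $\log\cosh\Lambda(s)=\Lambda(2s)$. Therefore, with $c_\nu$ as in (\ref{intro-main}),
\be\label{values}
I_\nu[\lambda^2/8]=a\,c_\nu\,,\qquad\quad I_\nu[\lambda/2]=\tfrac18\,\delta_{\nu,1}\,.
\ee

By (\ref{static}), the complexity of every $\gamma(t)$ with respect to $\gamma_*$ is $(1+o(1))\sqrt{aW}$. The Fisher--Rao distance obeys the triangle inequality and, by interlacing, does not increase under restriction. Thus
\be\label{bound}
\CC_A\le\CC\le\big(2+o(1)\big)\sqrt{a\log\ell}
\ee
uniformly in $A$, $t_\sR$ and $t_\sT$. This already excludes a growth proportional to $\log N$.

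\subsection{Adding independent contributions}\label{sec:tools}

The following facts are proved in Appendix \ref{app:tools}. Write $X\simeq Y$ if $\|X-Y\|_1=o(W)$. Call a sequence of symmetric operators \emph{tame} if $\|X\|=O(1)$ and $\|X\|_1=O(W)$. If $X,Y$ are tame, $\varphi(0)=0$ and $\varphi(x)/x$ is continuous, then
\be\label{calc}
X\simeq Y\ \Rightarrow\ \varphi(X)\simeq\varphi(Y)\,,\qquad\quad XY\simeq0\ \Rightarrow\ \varphi(X+Y)\simeq\varphi(X)+\varphi(Y)\,.
\ee

Let $X_0,X_1,X_2$ be tame, with $X_iX_j\simeq0$ for $i\ne j$. Suppose that $\Gamma_\sR\simeq1+X_0+X_1$ and $\Gamma_\sT\simeq1+X_0+X_2$, where the symmetric operators $\Gamma_\sR$, $\Gamma_\sT$ and $1+X_i$ lie between two positive constants. Then, for smooth $F$ with $F(0)=0$,
\be\label{split}
\Tr F\big(\log(\Gamma_\sT\Gamma_\sR^{-1})\big)=\Tr F\big(\log(1+X_2)\big)+\Tr F\big(-\log(1+X_1)\big)+o(W)\,.
\ee

The operator (\ref{Gamma}) is not uniformly bounded, so we introduce a cutoff. For fixed $\eta\in(0,1/4]$ and real symmetric $Y$, set
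\be
\Phi(Y)=\varphi_+(Y)\oplus\varphi_-(Y)\,,\qquad\quad\varphi_\pm(x)=\max(1-x,\eta)^{\pm1}-1\,.
\ee
Define $\widetilde\Phi$ in the same way from $\varphi_\pm(x)/x$. Since $B$ is real, (\ref{S1}) and (\ref{calc}) give
\be\label{PhiB}
\Phi(T)\simeq\Phi(BB^*)=B\,\widetilde\Phi(B^*B)\,B^*\,.
\ee
Let $I_\nu^\eta$ be (\ref{I}) with $e^{-2\Lambda}$ replaced by $\max(e^{-2\Lambda},\eta)$. To establish the limits of $\Sigma_A[F]/W$ stated below, it is enough to treat $F\in C_c^\infty(\mathbb{R}\setminus\{0\})$ after the replacements
\be\label{cutoff}
\Gamma(t)\ \to\ 1+U_t\,\Phi(T)\,U_t^*\,,\qquad\quad I_\nu\ \to\ I_\nu^\eta\,.
\ee

\section{Complexity for the entire chain}\label{sec:chain}

In this section $t_\sR=0$ and $t_\sT=t$.

\subsection{Growth, plateaux and revivals}

Set $\bar t=\min(r,1-r)\,M$ and $\mathcal E=\{0,2r,-2r\}+2\mathbb{Z}$. The set $\mathcal E$ collects the values of $t/N$ at which a front crosses the joining point. We consider three regimes, each with its own length $D$:
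\begin{enumerate}
\item[(i)] \emph{Growth.} $t\le\bar t$, with $D=\min(t,1/\omega)$. No other relation between $t$ and $N$ is required.
\item[(ii)] \emph{Plateaux.} $t=\tau N$ for fixed $\tau\notin\mathcal E$, with $D=\ell$.
\item[(iii)] \emph{Revivals.} $\omega=0$ and $t=t_0+t_1=o(N^3)$, where $|t_1|\le\bar t$ and $t_0$ is a positive multiple of $2M$ (of $M$ if $r=1/2$). Here $D=|t_1|+t^{1/3}$.
\end{enumerate}
In each regime, for every admissible $F$, we prove that as $D\to\infty$
\be\label{chain}
\boxed{\ \Sigma[F]=\big(2I_2[F]+o(1)\big)\log D\,,\qquad\quad\CC^2=\Big(\frac{7\zeta(3)}{\pi^2}+o(1)\Big)\log D\,.\ }
\ee

At $\omega=0$ the limit $N\to\infty$ at fixed $t$ exists (Appendix \ref{app:thermo}), and (i) gives $\CC\sim\pi^{-1}\sqrt{7\zeta(3)\log t}$ for two half-lines. For $r=1/2$ and $\omega=0$, the regimes (i) and (iii) together cover all times $1\ll t\ll N^3$. The two fits (\ref{fits}) are then replaced by the single formula
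\be\label{half}
\CC^2\sim\frac{7\zeta(3)}{\pi^2}\,\log\Big[\,\frac{N+1}{\pi}\Big|\sin\frac{\pi t}{N+1}\Big|+t^{1/3}\Big]\,.
\ee

It was noted in \cite{SD} that the curvature of the lattice dispersion eventually spoils the revivals. Formula (\ref{half}) quantifies this effect. Already at the first revival $\CC^2$ drops only to one third of its plateau value. At times $t\sim N^\kappa$ with $1\le\kappa<3$ the fraction is $\kappa/3$.

For pure states the $\lambda_j$ come in pairs $\pm2\Lambda_j$, where the $\Lambda_j$ are the squeezing parameters, and the squared overlap of the two states is $\prod_j1/\cosh\Lambda_j$. Choosing $F=|\lambda|/4$ and $F=\frac12\log\cosh(\lambda/2)$ in (\ref{chain}) gives
\be
\sum_j\Lambda_j\sim\frac12\log D\,,\qquad\quad-\log\big|\langle\Psi(0)|\Psi(t)\rangle\big|^2\sim\frac14\log D\,.
\ee
Thus the cost that is linear in the squeezing parameters does grow logarithmically. The second formula is an independent check of our spectrum, since it agrees with the CFT prediction for central charge one \cite{DS,SD}. Likewise (\ref{static}) reproduces the logarithmic bipartite fidelity $\frac18\log N$ of \cite{DS}.

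\subsection{Derivation}

The mechanism is that the packets with $y\gg1/D$ have become orthogonal to the initial ones, while those with $y\ll1/D$ are unchanged up to a sign.

By Appendix \ref{app:thermo}, in regime (i) we may assume $\ell=O(t^9)$. Passing to a subsequence, in all regimes we can then assume $\log D/W\to b\in[1/9,1]$. Let $\chi$ be the indicator function of $(0,bW)$, and set $B_1=B\chi$ and $B_0=B(1-\chi)$. In Appendix \ref{app:deph} we show that
\be\label{deph}
\|B_\pm^*\,U_t\,B_{\pm'}\,\chi\|_2=o(\sqrt W)\,,\qquad\quad\|U_tB_0-\varsigma B_0\|_2=o(\sqrt W)\,,
\ee
for all four choices of signs in the first estimate and for some $\varsigma\in\{1,-1\}$ in the second. Moreover $\|B_0^*B_1\|_2=O(1)$, by (\ref{S2}) and the exponential decay of $h$.

Make the replacements (\ref{cutoff}) and define
\be
X_i=\Phi(B_iB_i^*)=B_i\,\widetilde\Phi(B_i^*B_i)\,B_i^*\quad(i=0,1)\,,\qquad\quad X_2=U_tX_1U_t^*\,.
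\ee
Each product $X_iX_j$ with $i\ne j$ contains $B_0^*B_1$, $B_0^*U_tB_1$, $B_1^*U_tB_1$ or an adjoint of these. The inequality $\|YZ\|_1\le\|Y\|_2\|Z\|_2$ therefore gives $X_iX_j\simeq0$. Together with the second estimate in (\ref{deph}), it also gives $U_tX_0U_t^*\simeq X_0$. Since $BB^*=B_0B_0^*+B_1B_1^*$, from (\ref{calc}) and (\ref{PhiB}) we obtain
\be
\Phi(T)\simeq X_0+X_1\,,\qquad\quad U_t\,\Phi(T)\,U_t^*\simeq X_0+X_2\,.
\ee
Hence (\ref{split}) applies. By (\ref{S2}) we have $\|B_1^*B_1-G_{bW}\|_1=O(1)$, so (\ref{S3}) shows that each trace on the right of (\ref{split}) equals $bW\,I_2^\eta[F]+O(1)$. This proves (\ref{chain}).

\section{Subsystem complexity}\label{sec:sub}

We now turn to macroscopic subsystems and allow any reference time of order $N$.

\subsection{Counting the fronts}

Let $A=\{j:j/N\in\mathcal A\}$, where $\mathcal A\subset[0,1]$ is a fixed finite union of closed intervals. The entangling points are the boundary points of $\mathcal A$ relative to $[0,1]$. At time $t=\tau N$ the two fronts, reflected at the ends of the chain, are at
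\be
x_\pm(\tau)={\rm dist}(r\pm\tau,\,2\mathbb{Z})\,.
\ee
Take $t_\sR=\tau_\sR N$ and $t_\sT=\tau_\sT N$, with $\tau_\sR,\tau_\sT$ fixed and $\tau_\sT-\tau_\sR\notin\mathcal E$. Assume that no front is at an entangling point at either time, and let $\nu_\sR,\nu_\sT\in\{0,1,2\}$ be the numbers of fronts in $\mathcal A$. Our main result is that, for every admissible $F$ and with $\check F(\lambda)=F(-\lambda)$,
\be\label{sub}
\Sigma_A[F]=\big(I_{\nu_\sT}[F]+I_{\nu_\sR}[\check F]+o(1)\big)\log\ell\,.
\ee

When $t_\sR=0$, we have $\nu_\sR=2$ if the joining point is inside $A$ and $\nu_\sR=0$ if it is outside. The case in which $t_\sR=0$ and $A$ is one of the two initial chains is not covered by (\ref{sub}). For $\tau_\sT\notin\mathcal E$ it is given by
\be\label{subleft}
\Sigma_A[F]=\big(I_{\nu_\sT}[F]+I_1[F]+o(1)\big)\log\ell\,,
\ee
and accordingly we assign $\nu_\sR=1$ to it. By (\ref{values}), in all these cases
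\be\label{main}
\boxed{\ \CC_A^2=\frac{7\zeta(3)}{2\pi^2}\,\big(w+o(1)\big)\log\ell\,,\qquad w=c_{\nu_\sR}+c_{\nu_\sT}\,,\qquad(c_0,c_1,c_2)=\Big(0,\frac38,1\Big)\,.\ }
\ee

\subsection{Derivation}

Let $t=\tau N$ be a time at which no front is at an entangling point. Let $B_{\rm in}$ be the sum of those $B_\pm$ whose front lies in $\mathcal A$, and let $\nu$ be their number. In Appendix \ref{app:loc} we show that the projector $P$ selects exactly these packets:
\be\label{loc}
\|P\,U_tB-U_tB_{\rm in}\|_2=o(\sqrt W)\,.
\ee
Make the replacements (\ref{cutoff}). By (\ref{PhiB}) and (\ref{loc}),
\be\label{Xt}
X(t)\equiv P\,U_t\,\Phi(T)\,U_t^*P\ \simeq\ U_tB_{\rm in}\,\widetilde\Phi(B^*B)\,B_{\rm in}^*U_t^*\,.
\ee
From (\ref{S2}) we have $B_{\rm in}^*B_{\rm in}\simeq\frac\nu2B^*B$. Cyclicity of the trace then gives, for every $k\ge1$,
\be
\Tr X(t)^k=\Tr\big[\widetilde\Phi(B^*B)\,B_{\rm in}^*B_{\rm in}\big]^k+o(W)=\Tr\big[\tfrac\nu2\,\Phi(B^*B)\big]^k+o(W)\,.
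\ee
Approximating $F(\log(1+x))/x$ uniformly by polynomials and using (\ref{S3}), we get
\be\label{one}
\Tr F\big(\log(1+X(t))\big)=W\,I_\nu^\eta[F]+o(W)\,.
\ee

Next, $X(t_\sR)X(t_\sT)=P\,U_{t_\sR}\Phi(T)\,U_{t_\sR}^*X(t_\sT)$. Inserting (\ref{PhiB}), and (\ref{Xt}) at time $t_\sT$, produces the factor $B^*U_{t_\sT-t_\sR}B_{\rm in}$. Its Hilbert--Schmidt norm is $o(\sqrt W)$ by (\ref{deph}) in regime (ii), where $\chi=1$. Hence $X(t_\sR)X(t_\sT)\simeq0$. We can therefore use (\ref{split}) with $X_0=0$, $X_1=X(t_\sR)$ and $X_2=X(t_\sT)$. Together with (\ref{one}), this proves (\ref{sub}).

Now let $t_\sR=0$ and let $A$ be the left chain; the right chain is symmetric. The proof of $X(0)X(t_\sT)\simeq0$ used (\ref{loc}) only at time $t_\sT$, so (\ref{split}) still applies. Its last trace is the cutoff version of $\Tr F(\log(\gamma_{*,A}\,\gamma_A(0)^{-1}))$. By the rank argument of Appendix \ref{app:tools}, removing or inserting a cutoff changes this trace by $O(W\sqrt\eta+1/\eta)$.

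We evaluate it by exchanging the roles of the two ground states, that is, by using $\Omega_0$ in (\ref{xi}). Then $\gamma(0)$ is represented by the identity, and $\gamma_*$ by $(1-T')^{-1}\oplus(1-T')$ with
\be
T'=1-\Omega_0^{-1/2}\,\Omega\,\Omega_0^{-1/2}\,.
\ee
The matrices $T'$ and $T$ have the same spectrum. Since $\Omega_0$ is block diagonal, the projector associated with $A$ is now the restriction $P'$ to the sites $j\le n$. In Appendix \ref{app:dual} we construct a real operator $B'$ such that
\be\label{dual}
T'\simeq B'B'^*\,,\qquad B'^*B'\simeq G_W\,,\qquad B'^*P'B'\simeq\tfrac12G_W\,,
\ee
with errors $O(1)$ in trace norm. The computation leading to (\ref{one}) then applies with $P'B'$ in place of $U_tB_{\rm in}$ and with $\nu=1$. It gives $W I_1^\eta[F]+o(W)$, and letting $\eta\to0$ proves (\ref{subleft}).

\subsection{Comparison with the numerical results}

For $r=1/2$, $t_\sR=0$ and $0<\tau<1$, the weight $w$ takes the following values in the geometries of \cite{DT}.
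\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
block of $L$ sites & $d$ & $\tau<d$ or $\tau>1-d$ & $d<\tau<1-d$\\\hline
at a boundary, $L<N/2$ & $1/2-L/N$ & $0$ & $3/8$\\
at a boundary, $L=N/2$ & $0$ & -- & $3/4$\\
at a boundary, $L>N/2$ & $L/N-1/2$ & $2$ & $11/8$\\
centred at the joining point & $L/(2N)$ & $2$ & $1$
\end{tabular}
\end{center}
The first row replaces (\ref{fitA}) by $\CC_A^2\sim\frac{21\zeta(3)}{16\pi^2}\log N$. The last two rows show that, when the joining point is inside the block, the complexity first equals that of the entire chain at leading order and then drops. The drop occurs at $\tau=d$, where the first local minimum was observed in \cite{DT}.

The law (\ref{main}) also suggests why several coefficients appeared in the fits. This comparison is only indicative, because subleading terms need not be small at accessible sizes. The slope of $\sqrt{aw\log D}$ as a function of $\log D$ is $\frac12\sqrt{aw/\log D}$. For $w=2$ it equals $0.25$ at $D=30$ and $0.20$ at $D=200$, to be compared with $1/4$ and $1/5$ in (\ref{fits}). For $L=rN$ and $r=1/4$ the weights are $3/4$ and $3/8$. At $D=200$ they give the slopes $0.12$ and $0.09$, with ratio $\sqrt2$, while the fitted values $1/7$ and $1/10$ have ratio $1.43$. The slope $0.09$ is also close to the prefactor in (\ref{fitA}), although it does not account for the power $(N+1)^2$ inside that logarithm.

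It was also observed in \cite{DT} that the complexity resembles the entanglement entropy when the joining point is outside $A$. For $t_\sR=0$ and such $A$, formulae (\ref{sub}) and (\ref{values}) give $\Delta S_A^{(2)}=\frac18\delta_{\nu_\sT,1}W+o(W)$. Hence
\be\label{CS}
\CC_A^2=\frac{21\,\zeta(3)}{2\pi^2}\,\Delta S_A^{(2)}+o(W)\qquad\text{if }\nu_\sT\le1\,.
\ee
For a block at the left boundary with $L/N<r\le1/2$, as in \cite{DT}, the condition $\nu_\sT\le1$ always holds, because $x_++x_-\ge2r$.

In general the resemblance fails. Take $r=3/4$, $\mathcal A=[0,1/2]$ and $3/4<\tau<5/4$, so that both fronts are in $A$. Then $\CC_A^2$ rises from $\frac38aW$ to $aW$ as the second front enters, while $\Delta S_A^{(2)}$ falls back to $o(W)$.

\section{Conclusions}\label{sec:concl}

We obtained the limiting spectral distribution of the relative covariance matrix after two harmonic chains are joined, both for the entire chain, (\ref{chain}), and for macroscopic subsystems, (\ref{sub}) and (\ref{subleft}). The Fisher--Rao complexity grows as the square root of a logarithm. Its coefficient is fixed by the constant $7\zeta(3)/(2\pi^2)$ and by the number of fronts in the subsystem.

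These are leading order results. They do not determine the subleading dependence on $t/N$ within a plateau, which is what (\ref{fits}) and (\ref{fitA}) describe at moderate $N$. We have also left out the crossovers at which a front meets an entangling point, and the isolated times at which a single front recrosses the joining point. It would be interesting to resolve these finer features and to extend the method to fermionic chains and to junctions with a defect.

\appendix

\section{Derivation of the static estimates}\label{app:static}

\subsection{Gram operators}

Let $\mu$ be the spectral measure of $\Omega$ in one of the vectors $e_n$, $e_{n+1}$, $e^\pm$. Then
\be\label{mu}
{\rm supp}\,\mu\subset[1/\ell,3]\,,\qquad\quad\mu([0,x])=\frac{\varkappa\,x}{\pi}+O(1/\ell+x^2)\,,
\ee
with $\varkappa=1$ for $e_n,e_{n+1}$ and $\varkappa=1/2$ for $e^\pm$. Indeed $\ve_1\ge\max(\omega,2/M)$ and $|\ve(\theta)-\theta|\le\omega+\theta^3/24$. The weights are $1/(2M)$ for $e^\pm$ and $(1-\cos2j\theta_k)/M$ for $e_j$. The partial sums over $k$ of $\cos2j\theta_k$ are bounded by $1/\sin(\pi j/M)$, which is $O(1)$ for $j=n,n+1$. It follows from (\ref{mu}) that
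\be\label{mubounds}
\mu([0,x])\le Cx\,,\qquad\quad\int\frac{x\,d\mu(x)}{(x^2+y^2)^2}\le C\min(\ell^2,y^{-2},y^{-4})\,.
\ee

Define $f_x\in L^2(0,W)$ by $f_x(u)=e^{u/2}f(xe^u)$. The operators $B^*B$ and $B_\pm^*B_\pm$ are equal to $\int|f_x\rangle\langle f_x|\,d\mu(x)$ with the corresponding $\mu$. With $dx/\pi$ in place of $d\mu$ one gets $G_W$, because
\be
\frac1\pi\int_0^\infty f_x(u)f_x(u')\,dx=\frac{4yy'}{\pi^2}\,\frac{\log(y/y')}{y^2-y'^2}=h(u-u')\,.
\ee
We have $\|f_x\|^2=x^{-1}\int_x^{x\ell}f^2\le x^{-1}\min(x^2\ell^2,1,x^{-2})$ and $|x\,\partial_xf_x|\le\frac32f_x$. An integration by parts then bounds the trace norm of $\int|f_x\rangle\langle f_x|\,d\mu-\varkappa G_W$ by
\be
C\int_0^\infty\min(x^2\ell^2,1,x^{-2})\,\Big(\frac1\ell+x^2\Big)\frac{dx}{x^2}=O(1)\,.
\ee
This proves (\ref{S2}). Only the property (\ref{mu}) has been used.

For (\ref{S3}), compare $G_W$ with the periodic kernel $\sum_{j\in\mathbb{Z}}h(u-u'+jW)$, whose eigenvalues are $\hat h(2\pi m/W)$ with $m\in\mathbb{Z}$. After reflecting one variable, each term with $j\ne0$ becomes $h(u+u'+z)$ with $z=(|j|-1)W$. For $x>0$ we have $h(x)=\frac4{\pi^2}\sum_{k\text{ odd}}xe^{-kx}$, with $k>0$. The $k$-th term gives a kernel of rank two, with trace norm at most $Ck^{-2}(1+kz)e^{-kz}$. The sum of these bounds over $k$ and $j$ is $O(1)$ for $W\ge1$. Finally, the Riemann sum $\sum_m\varphi(\hat h(2\pi m/W))$ differs from its integral by at most the total variation of $\varphi\circ\hat h$, which is at most $2\,{\rm Lip}\,\varphi$. Lidskii's inequality now gives (\ref{S3}).

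\subsection{The matrix $T$}

Let $R=(K+y^2)^{-1}$ and $R_0=(K_0+y^2)^{-1}$. Then
\be\label{sqrt}
\Omega^{-1}-\Omega_0^{-1}=\frac2\pi\int_0^\infty(R-R_0)\,dy\,,\qquad\quad\Omega_0-\Omega=\frac2\pi\int_0^\infty y^2(R-R_0)\,dy\,.
\ee
Define $\vartheta$ by $2\sinh(\vartheta/2)=\sqrt{y^2+\omega^2}$. The entries $g_{\rm l}=(R_0)_{n,n}$ and $g_{\rm r}=(R_0)_{n+1,n+1}$ are
\be
g_{\rm s}=\frac{\sinh N_{\rm s}\vartheta}{\sinh(N_{\rm s}+1)\vartheta}=\cosh\vartheta-\sinh\vartheta\,\coth(N_{\rm s}+1)\vartheta\,,\qquad{\rm s}\in\{{\rm l},{\rm r}\}\,.
\ee
Set $\rho_{\rm s}=1-g_{\rm s}$. From $1\le\coth z\le1+1/z$ and $0<g_{\rm s}\le N_{\rm s}/(N_{\rm s}+1)$ we get
\be\label{rho}
c\le\frac{\rho_{\rm s}}{\min(1,\,y+1/\ell)}\le C\,,\qquad\quad\rho_{\rm s}=y+O(y^2+1/\ell)\quad\text{for }y\le1\,.
\ee

With $e_{\rm d}=e_n-e_{n+1}$, the resolvent identity reads
\be\label{res}
R-R_0=R\,(V-VR_0V)\,R=R\,\big(\rho_{\rm r}\,e_ne_n^\tp+\rho_{\rm l}\,e_{n+1}e_{n+1}^\tp-e_{\rm d}e_{\rm d}^\tp\big)R\,.
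\ee
Writing $z_j=\Omega^{1/2}R\,e_j$ for $j\in\{n,n+1,{\rm d}\}$, we obtain the exact formula
\be\label{Texact}
T=\frac2\pi\int_0^\infty\big(\rho_{\rm r}\,z_nz_n^\tp+\rho_{\rm l}\,z_{n+1}z_{n+1}^\tp-z_{\rm d}z_{\rm d}^\tp\big)\,dy\,.
\ee
Since $K\ge e_{\rm d}e_{\rm d}^\tp$, we have $e_{\rm d}^\tp K^{-1}e_{\rm d}\le1$. Therefore
\be\label{zd}
\int_0^\infty\|z_{\rm d}\|^2dy=\frac\pi4\,e_{\rm d}^\tp K^{-1}e_{\rm d}\le\frac\pi4\,,\qquad\quad\|z_{\rm d}\|^2\le\sup_{x>0}\frac{x^3}{(x^2+y^2)^2}\le\frac1y\,.
\ee
The last term in (\ref{Texact}) thus has trace norm at most $1/2$, which also shows that $T\ge-1/2$.

The norms $\|z_n\|^2$ and $\|z_{n+1}\|^2$ are bounded by (\ref{mubounds}). By (\ref{rho}), the ranges $y<1/\ell$ and $y>1$ contribute $O(1)$ in trace norm. In the remaining range, replacing $\rho_{\rm s}$ by $y$ costs $C\int_{1/\ell}^1(y^2+1/\ell)\,y^{-2}dy=O(1)$. Replacing $z_{n+1}$ by $z_n$ then costs $C\int_0^1y^{-1/2}dy$, by (\ref{zd}). What is left is $\frac4\pi\int_{1/\ell}^1y\,z_nz_n^\tp\,dy$. This equals $BB^*$, because $\psi_u=2y\,z_n/\sqrt\pi$.

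For the upper bound on $T$, use $(1-T)^{-1}-1=\Omega^{-1/2}(\Omega_0-\Omega)\,\Omega^{-1/2}$ with (\ref{sqrt}) and (\ref{res}). Drop the negative term and bound the rest by its trace. With $\mu$ the sum of the measures of $e_n$ and $e_{n+1}$, this gives
\be
(1-T)^{-1}-1\le C\int\frac{d\mu(x)}{x}\int_0^\infty\frac{y^2\min(1,y+1/\ell)}{(x^2+y^2)^2}\,dy\le CW^2\,.
\ee
In the last step, the inner integral is $O(W)$ for $x\ge1/\ell$, and $\int d\mu/x=O(W)$. This completes the proof of (\ref{S1}).

\subsection{The matrix $T'$}\label{app:dual}

Summing the series of $R$ in powers of $V$ gives
\be\label{res0}
R-R_0=\frac{1}{1-g_{\rm l}\,g_{\rm r}}\,R_0\,\big(V+g_{\rm r}\,e_ne_n^\tp+g_{\rm l}\,e_{n+1}e_{n+1}^\tp\big)R_0\,.
\ee
Let $e'_{\rm l}=\frac12\Omega_0^{-1}e_n$ and $e'_{\rm r}=\frac12\Omega_0^{-1}e_{n+1}$. The spectral measure of $\Omega_0$ in $e'_{\rm s}$ has the weights
\be
\frac{\cos^2(\theta/2)}{2(N_{\rm s}+1)}\Big(1-\frac{\omega^2}{\ve(\theta)^2}\Big)\,,\qquad\quad\theta=\frac{\pi k}{N_{\rm s}+1}\,.
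\ee
The terms containing $\omega^2$ sum to $O(\omega)$, so (\ref{mu}) holds with $\varkappa=1/2$. Define $B'$ as in (\ref{psi}), with $\Omega_0$ and $e'_{\rm l}+e'_{\rm r}$ in place of $\Omega$ and $e_n$. Then $P'B'$ is built from $e'_{\rm l}$ alone, and the proof of (\ref{S2}) gives the last two relations in (\ref{dual}).

Set $z'_{\rm s}=\Omega_0^{1/2}R_0\,e'_{\rm s}$. From (\ref{sqrt}) and (\ref{res0}),
\be
T'=\frac4\pi\int_0^\infty\sum_{{\rm s},{\rm s}'}k_{\rm ss'}(y)\,z'_{\rm s}\,z'^{\,\tp}_{\rm s'}\,dy\,,\qquad\quad
k(y)=\frac{2y^2}{1-g_{\rm l}\,g_{\rm r}}\begin{pmatrix}g_{\rm r}&1\\1&g_{\rm l}\end{pmatrix}.
\ee
By (\ref{rho}), each entry of $k(y)$ is $O(1/\ell)$ for $y<1/\ell$, is $O(y^2)$ for $y>1$, and equals $y+O(y^2+1/\ell)$ in between. Using (\ref{mubounds}) as before, we obtain $\|T'-B'B'^*\|_1=O(1)$.

\section{Additivity and removal of the cutoff}\label{app:tools}

For polynomials, the first implication in (\ref{calc}) follows by telescoping. The second holds because every mixed monomial contains $XY$ or $YX$. The general case follows from the Weierstrass theorem, since $\|\varphi(X)-Xq(X)\|_1\le\|X\|_1\sup|\varphi(x)/x-q(x)|$, with the supremum over the spectrum of $X$.

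To prove (\ref{split}), apply (\ref{calc}) to a continuous function that equals $(1+x)^{-1/2}-1$ on a fixed interval containing the spectra of $\Gamma_\sR-1$ and of the $X_i$. This gives $\Gamma_\sR^{-1/2}\simeq1+Y_0+Y_1$ with $Y_i=(1+X_i)^{-1/2}-1$. Products of factors with different indices are negligible, and the terms with index $0$ cancel. Hence
\be
\Gamma_\sR^{-1/2}\,\Gamma_\sT\,\Gamma_\sR^{-1/2}-1\ \simeq\ \big[(1+X_1)^{-1}-1\big]+X_2\,.
\ee
A second application of (\ref{calc}), with $\varphi(x)=F(\log(1+x))$, gives (\ref{split}).

We now justify (\ref{cutoff}). Let $\mathcal N(x)$ be the number of eigenvalues of $|\log\Gamma(t)|$ above $x$, which does not depend on $t$. On a subspace of $\HH_A$ of codimension at most $2\mathcal N(x/2)$, the forms $\Gamma(t_\sR)$ and $\Gamma(t_\sT)$ both lie between $e^{-x/2}$ and $e^{x/2}$. By the min-max principle, at most $4\mathcal N(x/2)$ of the $|\lambda_j|$ exceed $x$. For
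\be
F_\delta(\lambda)=\min(|\lambda|,\delta)+\max(|\lambda|-1/\delta,\,0)^{p+1}\,,
\ee
which increases with $|\lambda|$, it follows that $\Sigma_A[F_\delta]\le4\Tr F_\delta(2\log\Gamma(0))$. By (\ref{static}) and dominated convergence, both $\limsup\Sigma_A[F_\delta]/W$ and $I_\nu[F_\delta]$ vanish as $\delta\to0$. An admissible $F$ differs from a function in $C_c^\infty(\mathbb{R}\setminus\{0\})$ by at most $CF_\delta$, with $C$ independent of $\delta$. It therefore suffices to consider such functions.

The number of $\lambda_j$ above $x$ equals the number of positive eigenvalues of the form $\Gamma(t_\sT)-e^x\,\Gamma(t_\sR)$ on $\HH_A$. By (\ref{count}), the cutoff changes this form by an operator of rank $O(W\sqrt\eta+1/\eta)$. Hence it changes $\Sigma_A[F]$ by at most this rank times $\int|F'|$. Since $I_\nu^\eta[F]\to I_\nu[F]$ as $\eta\to0$, we may take $W\to\infty$ first and $\eta\to0$ afterwards.

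\section{Evolution of the wave packets}

Throughout this appendix $u=\sigma W$ with fixed $\sigma\in(0,1)$, so that $y=\ell^{-\sigma}$. Then $y\to0$, $\omega/y\to0$ and $Ny\ge N^{1-\sigma}$. By (\ref{mubounds}) the packets have bounded norm, and their components with $\ve_k/y\notin[\delta,1/\delta]$ have norm $O(\delta)$. By dominated convergence in $\sigma$, it is enough to prove the required limits for almost every $\sigma$.

\subsection{Dephasing}\label{app:deph}

The kernel of $B_\pm^*U_tB_{\pm'}$ is, up to a sign,
\be
\frac1{2M}\sum_kf_{\ve_k}(u')\,f_{\ve_k}(u)\,e^{-\ii\phi(k)}\,,\qquad\phi(k)=t\,\ve(\theta_k)+2jn\,\theta_k\,,\qquad j\in\{0,1,-1\}\,.
\ee
Its modulus is at most $Ch(u-u')$, because $\mu([x,2x])\le Cx$ and $f_x$ varies by a bounded factor on dyadic intervals of $x$. For the first estimate in (\ref{deph}) we thus need the kernel to vanish in the limit, at fixed $u'-u$ and for almost every $\sigma<b$. Approximating the amplitude by step functions of $\ve_k/y$, it suffices to show that
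\be\label{expsum}
\sum_{\alpha_1y<\ve_k\le \alpha_2y}e^{-\ii\phi(k)}=o(Ny)
\ee
for fixed $0<\alpha_1<\alpha_2$. Note that $\sigma<b$ implies $yD\to\infty$.

We use two classical bounds for sums of $e^{\ii\phi(k)}$ over an interval of length $J\ge1$.
\begin{itemize}
\item If $\phi'$ is monotone and stays at distance at least $\delta$ from $2\pi\mathbb{Z}$, the sum is $O(1/\delta)$ (Kusmin--Landau, \cite[Theorem 2.1]{GK}).
\item If $\delta\le|\phi'''|\le2\delta$, the sum is $O(J\delta^{1/6}+J^{1/2}\delta^{-1/6})$ (van der Corput, \cite[Theorem 5.11]{Titchmarsh}).
\end{itemize}
In our case $\phi'=\frac\pi M(t\,\ve'+2jn)$, and $\ve'\to1$ uniformly in the window of (\ref{expsum}). The numerator of $\ve''$ is quadratic in $\cos\theta$, so $\phi'$ has at most three intervals of monotonicity.

In regime (i), the condition $t\le\bar t$ keeps $t\ve'+2jn$ at distance at least $t/2$ from $2M\mathbb{Z}$ for large $t$. The sum is $O(N/t)$, which is $o(Ny)$ because $yt\to\infty$.

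In regime (ii), $\phi'\to\pi(\tau+2jr)\notin2\pi\mathbb{Z}$, and the sum is $O(1)$.

In regime (iii), pass to a subsequence along which $\log t/W$ converges. For all $\sigma$ but at most one, either $y^3t\to\infty$ or $y^3t\to0$. In the first case $|\phi'''|\sim\frac t4(\pi/M)^3$, and the sum divided by $Ny$ is
\be
O\big((t/N^3)^{1/6}+(y^3t)^{-1/6}\big)=o(1)\,.
\ee
In the second case $y|t_1|\to\infty$ and $\phi(k)=(t+2jn)\,\theta_k+o(1)$. Modulo $2M$, the number $t+2jn$ equals $t_1+2jn$ if $t_0\in2M\mathbb{Z}$. It equals $t_1+M$ or $t_1\pm1$ if $t_0$ is an odd multiple of $M=2n+1$. Its distance from $2M\mathbb{Z}$ is at least $|t_1|/2$ in all cases. The geometric sum is therefore $O(N/|t_1|)=o(Ny)$. This proves (\ref{expsum}).

The second estimate in (\ref{deph}) concerns $\sigma>b$, where $yD\to0$. It is trivial in regime (ii). In regime (i) we have $yt\to0$, so $\|U_t\psi_u-\psi_u\|\to0$. In regime (iii), $e^{-\ii\ve_kt}=e^{-\ii\theta_kt_0}+o(1)$ for $\ve_k\le y/\delta$. If $t_0\in2M\mathbb{Z}$ this phase is $1$, and $\varsigma=1$. Otherwise it is $(-1)^k$, which maps $e_n$ to $-e_{M-n}=-e_{n+1}$. The packets built on $e_n$ and on $e_{n+1}$ differ by $2y\,z_{\rm d}/\sqrt\pi=O(\sqrt y)$, by (\ref{zd}). So the estimate holds with $\varsigma=-1$.

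\subsection{Localisation}\label{app:loc}

Let $t=\tau N$ and $\xi=zU_t\psi_u^+$ with $|z|=1$. Up to an arbitrarily small error in norm, we may multiply $f$ by a smooth cutoff with compact support in $(0,\infty)$. Write $\xi$ as in (\ref{xi}). Then $|\xi_q(j)|$ and $y|\xi_p(j)|$ are each bounded by the moduli of two sums of the form
\be\label{poisson}
\frac1M\sum_kg(\ve_k/y)\,e^{-\ii[\ve_kt+(n\pm j)\theta_k]}
=\frac y\pi\sum_{m\in\mathbb{Z}}\int_0^{\pi/y} g\big(\ve(yx)/y\big)\,e^{-\ii Ny\,\phi_m(x)}\,dx\,,
\ee
with $g\in C_c^\infty(0,\infty)$. The equality is the Poisson formula, and
\be
\phi_m(x)=\tau\,\frac{\ve(yx)}{y}+\frac{n\pm j+2mM}{N}\,x\,.
\ee
On compact subsets of $(0,\infty)$ we have $\ve(yx)/y\to x$ with all derivatives.

Fix $\epsilon>0$ and let $Z$ be the set of sites with $|j/N-x_+(\tau)|<\epsilon$. For $j\notin Z$ we have $|\phi_m'|\ge c\,(1+|m|)$, and the higher derivatives of $\phi_m$ are bounded. Repeated integration by parts shows that (\ref{poisson}) is $O(y\,(Ny)^{-k})$ for every $k$. Since $Ny\ge N^{1-\sigma}$, this is smaller than any power of $1/N$. As $1/N\le\Omega\le3$, deleting the components of $\xi_q$ and $\xi_p$ outside $Z$ changes $\xi$ by $o(1)$. The phase $z$ was arbitrary, so $\xi$ is within $o(1)$ of both $\HH_Z$ and $\ii\HH_Z$.

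For small $\epsilon$, the set $Z$ is either contained in $A$ or disjoint from it. In the first case $P\xi=\xi+o(1)$. In the second case $P\xi=o(1)$, because ${\rm Re}\langle\ii\xi',\xi''\rangle=\xi'_q\cdot\xi''_p-\xi'_p\cdot\xi''_q$ vanishes for $\xi'\in\HH_Z$ and $\xi''\in\HH_A$. The packet $\psi_u^-$ is treated in the same way, with $n\to-n$ and $x_+\to x_-$. Integrating the squared errors over $u$, for $z=1$ and $z=\ii$, gives (\ref{loc}).

\section{The thermodynamic limit}\label{app:thermo}

Here we show that the spectrum for the entire chain is insensitive to $N$ and $\omega$ once $\ell\ge t^9$. Let $t\ge1$ and $\hat b=(\Omega_0^{1/2}\hat q+\ii\,\Omega_0^{-1/2}\hat p)/\sqrt2$. Denote by $\hat q_0(s)$ the evolution of $\hat q$ with $K_0$ in place of $K$. The equations of motion give
\begin{align}
e^{\ii\Omega_0t}\,\hat b(t)&=\hat b+\ii\int_0^te^{\ii\Omega_0s}(2\Omega_0)^{-1/2}\,V\hat q(s)\,ds\,,\\
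\hat q(s)&=\hat q_0(s)+\int_0^s\frac{\sin\Omega(s-s')}{\Omega}\,V\hat q_0(s')\,ds'\,.
\end{align}
Let $Y(s)$ be the $N\times2$ matrix $e^{\ii\Omega_0s}(2\Omega_0)^{-1/2}(e_n,e_{n+1})$. Let $\Delta(s)$ be the block of $\sin(\Omega s)/\Omega$ on the sites $n,n+1$, and $\sigma_x$ the Pauli matrix. The coefficient of $\hat b^\dagger$ in $e^{\ii\Omega_0t}\,\hat b(t)$ is
\be\label{beta}
\beta=\ii\int_0^tY(s)\,\sigma_xY(s)^\tp\,ds+\ii\int_0^t\!ds\int_0^s\!ds'\;Y(s)\,\sigma_x\,\Delta(s-s')\,\sigma_xY(s')^\tp\,.
\ee
By the Bloch--Messiah decomposition, its singular values are $\sinh\Lambda_j$, where the $\pm2\Lambda_j$ are the $\lambda_j$.

In a real eigenbasis of $\Omega_0$ with suitable signs, each column of $Y(s)$ has the components
\be
\sqrt{\frac{\pi}{N_{\rm s}+1}}\;\frac{e^{\ii\ve(\theta)s}\sin\theta}{\sqrt{\pi\,\ve(\theta)}}\,,\qquad\quad\theta=\frac{\pi k}{N_{\rm s}+1}\,.
\ee
We identify each column isometrically with a step function in its own copy of $L^2(0,\pi)$. Setting $\omega=0$ changes the second factor by $O(t\sqrt\omega)$. At $\omega=0$ this factor is bounded and H\"older continuous in $\theta$, with exponent $1/2$ and constant $O(t)$. Hence $\|Y(s)\|=O(1)$ and $Y(s)=Y_\infty(s)+O(t\,\ell^{-1/2})$, with $Y_\infty$ independent of $N$ and $\omega$.

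The entries of $\Delta(s)$ are
\be
\frac1M\sum_k\big[\cos(i-j)\theta_k-\cos(i+j)\theta_k\big]\,\frac{\sin\ve_ks}{\ve_k}\,,\qquad i,j\in\{n,n+1\}\,.
\ee
The function $\sin(xs)/x$ is bounded by $t$, and its derivative in $x$ by $t^2/2$. The first term is a Riemann sum, and the second is $O(t^2/N)$ by summation by parts. So $\|\Delta(s)\|\le t$ and $\Delta(s)=\Delta_\infty(s)+O(t^2/\ell)$, with $\Delta_\infty$ independent of $N$ and $\omega$.

The integrands in (\ref{beta}) have rank at most two. Therefore
\be
\|\beta-\beta_\infty\|_1\le C\,t^4\,\ell^{-1/2}
\ee
for a trace class operator $\beta_\infty$ that depends only on $t$. The sum of the absolute differences of the ordered singular values obeys the same bound \cite{Bhatia}. This proves that the limit $N\to\infty$ exists at $\omega=0$.

If $\ell\ge t^9$, compare the given chain with a massless chain with the same $r$ and with length of order $t^9$. The two ordered lists of $\lambda_j$, padded with zeros, differ by $O(t^{-1/2})$ in total. By (\ref{S1}) applied to the second chain, their entries are $O(\log\log t)$. Thus the two values of $\Sigma[F]$ differ by $o(1)$ as $t\to\infty$. Both chains have $D=t$, so regime (i) reduces to the case $\ell=O(t^9)$.

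\end{document}
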